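# Meromorphic and multi-front solutions of the extended two-dimensional equation for waves in a gas–liquid mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the equation $(\rho_t+\mu\rho^2\rho_x+\rho_{xxx}-(\rho\rho_x)_x)_x+\rho_{yy}=0$ for density waves in a bubbly liquid. For every $\mu\ne0,1/3$ we prove that each meromorphic solution either reduces to one space dimension or is linear in $x$. No ansatz or growth condition is assumed. At $\mu=1/3$ we construct three families of essentially two-dimensional solutions: two crossing fronts with arbitrary amplitudes and directions, and two resonant patterns with three directions. We prove that these families complete the list of solutions that are rational in $x,y,t$ and exponentials. Only the first family contains real bounded waves.

## 1. Introduction

Waves in a bubbly liquid are shaped by nonlinearity, dispersion and dissipation at once. Exact solutions of the model equations help to understand them and to test numerical schemes. Long one-dimensional waves were described by equations of Korteweg–de Vries type in [1]. Transverse perturbations were included in [2], and higher order terms in [3, 4]. Kudryashov, Sinelshchikov and Volkov [5] combined both effects and obtained
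$$
\left(\rho_t+\mu\rho^2\rho_x+\rho_{xxx}-(\rho\rho_x)_x\right)_x+\rho_{yy}=0. \tag{1}
$$
They showed that (1) fails the Painlevé test [6], linearized its travelling wave reduction at $\mu=1/3$, and constructed kinks and periodic waves. Each of these exact solutions depends on a single linear combination of $x,y,t$. The failure of the test does not tell us which particular solutions are free of branching. It therefore remained open whether (1) has exact waves with a two-dimensional structure, and we know of no later work on this question.

For ordinary differential equations, all meromorphic solutions can often be found from their Laurent series [7–9]. Those methods concern travelling wave reductions, whereas the Laurent series of (1) contain arbitrary functions. Two other known ideas are closer to our approach. For non-integrable equations the singular manifold often has to satisfy the Bateman equation [10], a condition that appears in [5] at $\mu=1/3$. Poles lying on hyperplanes obey overdetermined "locus" conditions, as in the theory of Schrödinger operators [11].

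Here we classify solutions of equation (1) itself. We call a solution *plane* if it depends only on $t$ and on $x+ly$ with constant $l$. We prove that for $\mu\neq0,1/3$ every meromorphic solution is plane or linear in $x$ (Theorem 1). At $\mu=1/3$ there are further solutions, among them the crossing kinks
$$
\rho=-3k_1\tanh\theta_1-3k_2\tanh\theta_2,\qquad \theta_j=k_j(x+l_jy-v_jt)+\delta_j, \tag{2}
$$
where $v_1=l_1^2+k_1^2+3k_2^2$, $v_2=l_2^2+k_2^2+3k_1^2$, and the six constants $k_j,l_j,\delta_j$ are arbitrary. We find all such additional solutions that are rational in $x,y,t$ and exponentials (Theorem 2).

Section 2 describes the poles of solutions, and Section 3 contains the proof of Theorem 1. The new exact solutions are constructed in Section 4. In Section 5 we prove that their list is complete. The last section summarizes the results and their limits.

## 2. Painlevé expansions and poles of solutions of equation (1)

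Throughout, $\mu$ is a nonzero complex number. A *meromorphic solution* is a solution meromorphic in $\mathbb C^2\times\Delta$, where $\Delta$ is a disc in the complex $t$-plane. We write (1) as
$$
G_{xx}+\rho_{xt}+\rho_{yy}=0,\qquad G=G[\rho]=\rho_{xx}-\rho\rho_x+\tfrac{\mu}{3}\rho^3 . \tag{3}
$$

Let $\rho$ have a pole on a surface $x=X(y,t)$, and put $\chi=x-X$. If the pole were multiple, $(\rho^3)_{xx}$ would be more singular than every other term. Hence $\rho=r/\chi+\rho_0+\rho_1\chi+\dots$ and
$$
G=\frac{r(\mu r^2+3r+6)}{3\chi^3}+\frac{r(\mu r+1)\rho_0}{\chi^2}+\frac{\mu r(r\rho_1+\rho_0^2)}{\chi}+O(1).
$$
The pole of $\rho_{xt}+\rho_{yy}$ has order at most three, so the pole of $G$ is at most simple. Thus $r$ is a constant root of
$$
\mu r^2+3r+6=0. \tag{4}
$$
With $c=X_t-X_y^2$ we now have $\rho_{xt}+\rho_{yy}=-2rc\chi^{-3}+rX_{yy}\chi^{-2}+O(1)$, and (3) gives
$$
X_{yy}=0,\qquad \mu(r\rho_1+\rho_0^2)=c,\qquad G=\frac{rc}{\chi}+O(1). \tag{5}
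$$
So for every $\mu$ the surface is a moving straight line $x+l(t)y=z(t)$, which we call a *sheet*. The function $c=\dot z-l^2-\dot l y$ is at most linear in $y$.

Poles may also lie on *horizontal* lines $y=Y(t)$. If $\rho=\varphi(x,t)(y-Y)^{-p}+\dots$, the leading terms of (3) give
$$
(\varphi^3)_{xx}=0\quad(p\ge2),\qquad \mu(\varphi^3)_{xx}+6\varphi=0\quad(p=1). \tag{6}
$$

Apart from planes $t=\text{const}$, the polar set is locally of one of these two kinds outside countably many analytic curves and points. We include the indeterminacy set of $\rho$ in these exceptions. A time is *generic* if its plane is not polar and contains none of the exceptional curves. All but countably many times are generic. At such a time the poles form a locally finite union of lines, and each non-horizontal line belongs to a sheet.

Let us find out when these lines can cross. Fix a generic time, and let $n\ge1$ non-horizontal lines pass through a point, which we take as the origin. Near it
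$$
\rho=\sum_{j=1}^n\frac{r_j}{x+l_jy}+H,
$$
where $y^pH$ is holomorphic and $p\geq0$ is minimal. Put
$$
\hat\rho(\zeta)=y\rho(y\zeta,y)=R(\zeta)+yH(y\zeta,y),\qquad R=\sum_j\frac{r_j}{\zeta+l_j}.
$$
By (5), the principal parts of $G[\hat\rho]=y^3G[\rho]$ with respect to $\zeta$ are $O(y^2)$. Hence, in the expansion of $G[\hat\rho]$ in powers of $y$, the coefficients of $y^m$ with $m\le1$ have no poles.

If $p\ge2$, then (6) gives $\varphi(0)\ne0$. The coefficient of $y^{2-2p}$ then has the poles of $\mu\varphi(0)^2R$, which is impossible. So $p\le1$. Put $\varphi=yH|_{y=0}$. Then
$$
\hat\rho=R+\varphi(0)+yS+O(y^2),\qquad S=\varphi'(0)\zeta+\text{const}.
$$
The rational function $G[R+\varphi(0)]$ has no poles, so it equals its limit $\mu\varphi(0)^3/3$ at infinity. If $\varphi(0)\neq0$, the term $\mu\varphi(0)^2R$ cannot be cancelled at infinity. Thus $\varphi(0)=0$ and $G[R]=0$.

If $R$ were $O(\zeta^{-2})$, the term $R''$ would dominate in $G[R]$. Hence $q=\sum r_j$ is nonzero and is a root of (4). The coefficient of $y$ in $G[\hat\rho]$ is
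$$
S''-(RS)'+\mu R^2S=\mu q^2\varphi'(0)\zeta^{-1}+O(\zeta^{-2}).
$$
It has no poles, so $\varphi'(0)=0$. A nonzero solution of the second equation in (6) has only simple zeros. Therefore $\varphi\equiv0$, and no horizontal polar line passes through the point.

Now let $n\ge2$, and shift $\zeta$ so that $\sum r_jl_j=0$. By the Vandermonde determinant, the sums $\sum r_jl_j^m$ with $1\le m\le n$ cannot all vanish. Hence
$$
R=q\zeta^{-1}+\gamma\zeta^{-m-1}+\dots,\qquad \gamma\ne0,\quad 2\le m\le n.
$$
The coefficient of $\zeta^{-m-3}$ in $G[R]$ is $(m-1)(m+4+q)\gamma$, so $q=-m-4$. The reciprocals of the roots of (4) add up to $-1/2$, so the other root is $r=-2(m+4)/(m+2)$. Both roots are negative and $\sum r_j=q$. Consequently all $r_j$ equal $r$, and $n=(m+2)/2$. Since $m\le n$, we get $m=n=2$, $r=-3$ and $\mu=1/3$. We have proved the following.

**Lemma 1.** *At a generic time, polar lines can meet only if $\mu=1/3$. In that case exactly two lines pass through each point of intersection. Neither is horizontal, and both have residue $-3$.*

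## 3. Meromorphic solutions of equation (1)

We use a variant of a standard iteration from elliptic regularity theory. Suppose that $M\ge1$ is bounded on $[0,1]$ and
$$
M(s)^3\le K(s'-s)^{-2}M(s')^2,\qquad 0\le s<s'\le1. \tag{7}
$$
Then $M(0)\le CK$ with an absolute constant $C$. Indeed, for $s_n=1-2^{-n}$ we have
$$
\ln M(s_n)\le\tfrac13\ln(4^{n+1}K)+\tfrac23\ln M(s_{n+1}),
$$
and the claim follows by iteration.

**Solutions without sheets.** Such a solution is entire in $x$ for $(y,t)$ in some closed bidisc $|y-y_0|,|t-t_0|\le2\delta$. Integrating (3) twice, we obtain
$$
\tfrac\mu3\rho^3=\rho\rho_x-\rho_{xx}+G|_{x=0}+xG_x|_{x=0}-\int_0^x(x-x')(\rho_{xt}+\rho_{yy})\,dx'.
$$
For $L\ge1$ let $M(s)=1+\max|\rho|$ over $|x|\le L+s$ and $|y-y_0|,|t-t_0|\le\delta(1+s)$. The Cauchy estimates give (7) with $K=O(L^2)$. Hence $\rho$ is a polynomial in $x$ of degree at most two. If the degree were two, $G_{xx}$ would have degree four, contradicting (3). So $\rho=a(y,t)x+b(y,t)$.

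**Solutions with parallel polar lines.** Suppose that $\rho$ has a sheet $x+l(t)y=z(t)$, but that no polar lines cross at any generic time. Shrink $\Delta$ so that the sheet is defined over it and no plane $t=\text{const}$ is polar. All poles then lie on sheets with the same $l(t)$. Their residues are constant, so $\rho_y-l\rho_x$ is holomorphic in $\mathbb C^2\times\Delta$.

In the variables $\xi=x+ly-z$, $y$, $t$, this means that the polar set does not depend on $y$. Hence, for a generic $t_0$ and small $\delta$, the function $h=\rho-r/\xi$ is holomorphic for $|\xi|,|t-t_0|\le2\delta$ and all $y\in\mathbb C$. Relations (3) and (5) become
$$
(G-c\rho)_{\xi\xi}+h_{\xi t}+2lh_{\xi y}+h_{yy}=0,\qquad \left(h^2+rh_\xi\right)\big|_{\xi=0}=c/\mu . \tag{8}
$$

Let $M(s)=1+\max|h|$ over $|\xi|,|t-t_0|\le\delta(1+s)$ and $|y|\le L+s$. Put $E=L(s'-s)^{-2}M(s')^2$. The function $G-c\rho$ is holomorphic at $\xi=0$, so we may integrate the first equation in (8) twice from that point. Since $c=O(L)$, we find on the circle $|\xi|=\delta(1+s)$ that
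$$
h^3-g_0(y,t)-g_1(y,t)\,\xi=O(E) \tag{9}
$$
for some functions $g_0,g_1$. By the maximum principle, (9) also holds inside the circle.

At $\xi=0$ the second equation in (8) gives $h^2=O(L+M(s'))$. Hence $h^3$ and $(h^3)_\xi$ are $O(E)$ there. By (9) and the Cauchy estimate, $g_0$ and $g_1$ are $O(E)$ as well. Thus (7) holds with $K=O(L)$, and $h=h_1(\xi,t)y+h_0(\xi,t)$.

The coefficient of $y^3$ in the first equation of (8) gives $(h_1^3)_{\xi\xi}=0$. The coefficient of $y^2$ in the second gives $h_1(0,t)=0$. So $h_1^3$ is linear in $\xi$ and has a triple zero, whence $h_1=0$. The second equation now shows that $c$ is independent of $y$, that is, $\dot l=0$. The solution is therefore plane.

Combining the two cases with Lemma 1 and substituting into (1), we obtain our first result.

**Theorem 1.** *Let $\mu\ne0$, and let $\rho$ be a meromorphic solution of (1). If $\mu=1/3$, assume in addition that its polar lines do not cross at any generic time. Then $\rho$ has one of the forms*
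$$
\rho=U(\xi,t),\quad \xi=x+ly-l^2t,\qquad \left(U_t+\mu U^2U_\xi+U_{\xi\xi\xi}-(UU_\xi)_\xi\right)_\xi=0, \tag{10}
$$
$$
\rho=a(y,t)x+b(y,t),\qquad a_{yy}+2\mu a^3=0,\quad b_{yy}+2\mu a^2b+a_t=0. \tag{11}
$$
*Conversely, all such functions solve (1).*

A solution (11) that is bounded on the real plane depends on $t$ only. So for $\mu\ne0,1/3$ equation (1) has no meromorphic lumps, no meromorphic collisions of oblique solitons, and no meromorphic patterns that are doubly periodic in $(x,y)$ without being plane.

## 4. Exact two-dimensional solutions of equation (1) at $\mu=1/3$

Put $\rho=-3u$. Equation (1) becomes
$$
\Gamma_{xx}+u_{xt}+u_{yy}=0,\qquad \Gamma=\Gamma[u]=u_{xx}+3uu_x+u^3. \tag{12}
$$
As in the Hopf–Cole linearization used in [5], $u=\Phi_x/\Phi$ gives $\Gamma=\Phi_{xxx}/\Phi$.

Suppose that $u=\sum u_j$, where $u_j$ depends on $x+l_jy-v_jt$, and that $\Gamma=\sum c_ju_j$ with constants $c_j$. Then (12) holds if $v_j=l_j^2+c_j$. Conversely, by (5), the residue of $\Gamma$ on each polar line of a solution must equal $v_j-l_j^2$. We use the phases $\theta_j$ of (2), with complex parameters and $l_1\ne l_2$.

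**Two fronts.** Let $u_j'+u_j^2=k_j^2$. We take $u_j=k_j\tanh\theta_j$ if $k_j\ne0$, and $u_j=(x+l_jy-v_jt+\delta_j)^{-1}$ if $k_j=0$. Then $\Gamma[u_1+u_2]=(k_1^2+3k_2^2)u_1+(k_2^2+3k_1^2)u_2$, which gives the family
$$
u=u_1+u_2,\qquad v_1=l_1^2+k_1^2+3k_2^2,\qquad v_2=l_2^2+k_2^2+3k_1^2. \tag{I}
$$
It contains the kinks (2). They cross without a phase shift, but each changes the speed of the other. The kink found in [5] at $\mu=1/3$ is the confluent case $\theta_1=\theta_2$.

**Three fronts.** Write $\theta=\theta_1+\theta_2=k_3(x+l_3y-v_3t)+\delta_3$, where $k_3=k_1+k_2$ and $k_1k_2k_3\ne0$. If $v_j=l_j^2+c_j$ for $j=1,2$, then
$$
v_3-l_3^2=\frac{k_1k_2}{k_3^2}(l_1-l_2)^2+\frac{k_1c_1+k_2c_2}{k_3}. \tag{13}
$$
Take $\Phi=\cosh\theta_1\cosh\theta_2\cosh\theta$. The identity
$$
\tanh\theta_1\tanh\theta_2\tanh\theta=\tanh\theta_1+\tanh\theta_2-\tanh\theta
$$
gives $\Gamma=\sum c_ju_j$ with
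$$
c_1=k_1^2+3(k_1+2k_2)^2,\quad c_2=k_2^2+3(k_2+2k_1)^2,\quad c_3=k_3^2+3(k_1-k_2)^2 .
$$
Here $k_1c_1+k_2c_2-k_3c_3=24k_1k_2k_3$. By (13), we obtain a solution exactly when
$$
\Phi=\cosh\theta_1\cosh\theta_2\cosh(\theta_1+\theta_2),\qquad v_j=l_j^2+c_j,\qquad (l_1-l_2)^2=-24(k_1+k_2)^2. \tag{II}
$$

**A Legendre pattern.** Let $k_1=k_2=k$ and $\Phi=\cosh\theta_1\cosh\theta_2\,\phi(\theta)$, where $\phi=P_N(\cosh\theta)$ and $P_N$ is the Legendre polynomial of degree $N\ge2$. Then
$$
\phi''+\coth\theta\,\phi'=N(N+1)\phi. \tag{14}
$$
We have $2\cosh\theta_1\cosh\theta_2=\cosh\theta+\cosh(\theta_1-\theta_2)$, and the last term is independent of $x$. Therefore
$$
\Gamma=8k^3\,\phi'''/\phi+4k^2\big(1+3N(N+1)\big)(u_1+u_2).
$$
At a zero of $\phi$, equation (14) gives $\phi'''/\phi'=1+N(N+1)+2/\sinh^2\theta$. So (13) requires
$$
(l_1-l_2)^2=32k^2\left(\sinh^{-2}\theta-N(N+1)\right)
$$
at every zero of $\phi$. All zeros of $P_N$ must then have the same square, which forces $N=2$. In that case $\phi'''=4\phi'$, so the condition is also sufficient. We obtain
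$$
\Phi=\cosh\theta_1\cosh\theta_2\,\big(1+3\cosh2(\theta_1+\theta_2)\big),\quad k_1=k_2=k,\quad v_j=l_j^2+76k^2,\quad (l_1-l_2)^2=-240k^2. \tag{III}
$$

**A solution with rotating fronts.** Let $\lambda=(12t)^{-1/3}$ and $\zeta_\pm=\lambda(x\pm\ell\sqrt t\,y-\ell^2t^2/2)$. Then $\partial_t\zeta_\pm=-\lambda^3(\zeta_\pm+3\zeta_\mp)-\lambda\ell^2t$. Take
$$
\Phi=\operatorname{Ai}(\zeta_+)\operatorname{Ai}(\zeta_-). \tag{15}
$$
The function $F=\ln\Phi$ satisfies $F_t+\Gamma+\ell^2tF_x=2\lambda^3$ and $F_{yy}=\ell^2tF_{xx}$. Hence $u=F_x$ solves (12). This solution lies outside the class considered in the next section.

## 5. Classification of rational–exponential solutions at $\mu=1/3$

We call a solution *rational–exponential* if it is a rational function of $x,y,t$ and finitely many exponentials of linear forms in these variables. This class contains the usual multi-soliton, breather and lump ansätze. An *exponential polynomial* is a finite sum of such exponentials with polynomial coefficients.

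In view of Theorem 1, let $u$ be a rational–exponential solution whose polar lines cross at some generic time. We shrink $\Delta$ so that two sheets cross at all times. By Lemma 1, all residues of $u$ equal 1 and there are no horizontal poles.

### Step 1. Factorization

The exponents generate a free abelian group. So $u$ lies in the fraction field of a ring of Laurent polynomials in exponentials over $\mathbb C[x,y,t]$, and this ring has unique factorization. Let $Q$ be an irreducible factor of the reduced denominator of $u$.

If $Q$ divides $Q_x$, comparison of degrees gives $Q_x=\kappa Q$ with constant $\kappa$. Then $Q$ is $e^{\kappa x}$ times a function of $y,t$. Otherwise $\partial_x$ raises the order of a pole at $Q$ by exactly one. The leading-order computation of Section 2 then shows that $u-rQ_x/Q$ is regular at $Q$, with $r=1$ or $2$. Thus
$$
u=\Phi_x/\Phi+W,
$$
where $\Phi$ is an exponential polynomial and $W$ is a finite sum of terms $x^de^{kx}W_{dk}(y,t)$. After discarding countably many times, the coefficients $W_{dk}$ are entire in $y$, because neither $u$ nor $\Phi_x/\Phi$ has horizontal poles.

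As $x\to\infty$ along a generic ray, $\Phi_x/\Phi$ tends to a constant and its derivatives tend to zero. If $W$ contained an exponential in $x$, or a power $x^d$ with $d\geq2$, then $(u^3)_{xx}$ would dominate (12) on a suitable ray. So $W=ax+b$, and the terms of order $x$ give $a_{yy}+6a^3=0$. Every nonzero solution of this equation has poles, so $a=0$. The limit of (12) then gives $b_{yy}=0$.

Fix a generic time until Step 4. Absorbing a constant into $\Phi$, we have $u=\alpha y+\Phi_x/\Phi$, where $\Phi$ is an exponential polynomial in $x,y$.

We shall use the following fact.

> **(L)** A polynomial in quotients $\partial_x^m\Psi/\Psi$ of exponential polynomials $\Psi(x,y)$ is constant if it is entire.

Indeed, on a generic complex line such a function has order at most one. It is bounded on all but finitely many rays from the origin, since on those rays one term of each $\Psi$ dominates. The Phragmén–Lindelöf and Liouville theorems make it constant on each such line.

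The polar lines have finitely many directions. For if the exponents of $\Phi$ remain distinct along a line and $\Phi$ vanishes on it, then all polynomial coefficients of $\Phi$ vanish on it. Denote the directions by $\xi_j=x+l_jy$, $j=1,\dots,n$, where $n\ge2$.

Write $\Phi=\sum y^de^{\nu y}\phi_{d\nu}(\xi_j)$. The polar lines of direction $j$ correspond to the common zeros of the $\phi_{d\nu}$. Like all zeros of exponential polynomials, these cluster asymptotically along finitely many rays. Now let $y\to\infty$ along a generic ray with $\xi_j$ bounded. No lines of other directions are met, and $\Phi y^{-d}e^{-\nu y}$ converges to one of the $\phi_{d\nu}$, which we call $\phi_j$. By Hurwitz's theorem, the zeros of $\phi_j$ are simple and give exactly the polar lines of direction $j$. Applying (L) and absorbing a constant into one $\phi_j$, we get
$$
u=\alpha y+\sum_{j=1}^nu_j(\xi_j),\qquad u_j=\phi_j'/\phi_j .
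$$

### Step 2. Conditions on the polar lines

Near a zero $z$ of $\phi_j$ write $u_j=(\xi_j-z)^{-1}+\sigma+\tau(\xi_j-z)+\dots$. On the line $\xi_j=z$, condition (5) reads
$$
\Big(\sigma+\alpha y+\sum_{m\ne j}u_m\Big)^2+\tau+\sum_{m\ne j}u_m'=\frac c3. \tag{16}
$$
Let $K_m$ be the convex hull of the exponents of $\phi_m$. If $y\to\infty$ on this line with $\arg y=\psi$, then, except for finitely many critical angles,
$$
\sum_{m\ne j}u_m=s_j(\psi)+\frac1y\sum_{m\ne j}\frac{d_m}{l_m-l_j}+O(y^{-2}),\qquad \sum_{m\ne j}u_m'=O(y^{-2}).
$$
Here $s_j(\psi)$ is the sum of the dominant vertices of the $K_m$, and $d_m\geq0$ is the degree of the coefficient at the dominant vertex of $K_m$. Since $c$ is at most linear in $y$, equation (16) shows that $\alpha=0$ and that $c$ is constant. It also gives
$$
(\sigma+s_j(\psi))^2=\frac c3-\tau,\qquad (\sigma+s_j(\psi))\sum_{m\ne j}\frac{d_m}{l_m-l_j}=0. \tag{17}
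$$

We draw two consequences. First, let $s_j$ be any value of $s_j(\psi)$. The functions $\Gamma[u]$ and $\Gamma[s_j+u_j]$ have the same principal part $c/(\xi_j-z)$ on the line. So (L) yields
$$
\Gamma[u]=\sum_j\Gamma[s_j+u_j]+\text{const}. \tag{18}
$$

Second, suppose that $\sigma$ is the same at all zeros of $\phi_j$. For $w=u_j-\sigma$, the function $w'+w^2$ is then entire, hence constant. So $w=k\tanh(k\xi_j+\delta)$ or $w=(\xi_j-z)^{-1}$, and we call $u_j$ a *front*. By (17), this happens whenever $s_j(\psi)$ takes two values, and $-\sigma$ is then their mean.

Call $j$ *extreme* if $l_j$ is a vertex of the convex hull of $l_1,\dots,l_n$. There are at least two extreme indices. For such $j$ the numbers $1/(l_m-l_j)$ lie in an open half-plane $\Pi$ whose boundary passes through $0$.

If all $K_m$ with $m\ne j$ are points, then $d_m\ge1$, and (17) gives $\sigma=-s_j$.

Otherwise, at a critical angle $\psi$ the dominant vertex of each $(l_m-l_j)K_m$ moves by a nonnegative multiple of $-ie^{-i\psi}$. Hence $s_j$ jumps by $-ie^{-i\psi}E(\psi)$ with $E(\psi)\in\Pi$. By (17), $s_j$ takes only two values. So its jumps at consecutive critical angles $\psi<\psi'\le\psi+\pi$ are opposite, and
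$$
\arg E(\psi')-\arg E(\psi)=\psi'-\psi-\pi\le0 .
$$
These differences add up to zero around the circle, so always $\psi'=\psi+\pi$. Moreover $\sigma+s_j\ne0$, so (17) gives $d_m=0$ for all $m\neq j$. Thus the sets $(l_m-l_j)K_m$ are parallel segments, none of them a point, and the coefficients at their ends are constants.

In both cases $u_j$ is a front, and the centres of all the $K_m$ add up to zero. Moving constants between the $u_m$, we may assume that $K_m=[-\kappa_m,\kappa_m]$ for all $m$.

If $n=2$, both indices are extreme, and $u$ has the profile (I).

Let $n\ge3$. Applying the above to two extreme indices, we see that the $K_m$ are either all points or all segments. If they are points, the $\phi_m$ are polynomials of degrees $n_m\geq1$, and $s_m=0$. At $y=0$, the coefficient of $x^{-3}$ in (18) gives $\binom{\sum n_m}{3}=\sum\binom{n_m}{3}$, which is false. So they are all segments.

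### Step 3. Three or more directions

Put $\vartheta_j=\kappa_j\xi_j$. By the parallelism just proved, each $\vartheta_j$ is a real combination of the forms belonging to two extreme indices. So all $\vartheta_j$ lie in a real plane $V$. Choose their signs so that they lie in an open half-plane of $V$, and number them in angular order. Put
$$
A_j=\sum_{m<j}\kappa_m,\qquad B_j=\sum_{m>j}\kappa_m,\qquad \Lambda=\sum_m\kappa_m .
$$
The values of $s_j(\psi)$ are $\pm(B_j-A_j)$. Hence $\phi_j$ is proportional to $\cosh(\vartheta_j+\delta_j)$ whenever $A_j\ne B_j$.

The coefficient of $x$ is a real-linear map $V\to\mathbb C$. There are two cases.

* **Case (a): the map is injective.** For every admissible choice of signs, all $\phi_j$ are hyperbolic cosines, and $A_jB_j\ne0$ for $1<j<n$.
* **Case (b): the map has a kernel.** After a scaling $(x,y,t,u)\to(\lambda x,\lambda^2y,\lambda^3t,u/\lambda)$ all $\kappa_j$ are real, and we choose them positive. Then $A_j-B_j$ is increasing. So at most one $\phi_j$ is not a hyperbolic cosine, and it has $1<j<n$.

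Let $\theta_j=\vartheta_j+\delta_j$ and $q_j=e^{-2\theta_j}$ for $j=1,n$. We expand in the region where $q_1$ and $q_n$ are small. Up to a constant factor,
$$
\phi_j=e^{\vartheta_j}\Big(1+\sum_{0<\nu\le1}a_{j\nu}(\xi_j)e^{-2\nu\vartheta_j}\Big),
$$
a finite sum with polynomial coefficients. For $g_j=u_j-\kappa_j$ and $s_j=B_j-A_j$, identity (18) becomes
$$
\sum_j2A_j\left[2(\Lambda-A_j)g_j+g_j'+g_j^2\right]+\sum_{j\ne m}g_j\left(\Lambda g_m+g_m'+g_m^2\right)+2\!\!\sum_{j<m<m'}\!\!g_jg_mg_{m'}=0. \tag{19}
$$

We claim that for $1<j<n$ every nonzero $a_{j\nu}$ is constant, and that the corresponding exponent satisfies
$$
\nu\vartheta_j=\beta_1\vartheta_1+\beta_n\vartheta_n\quad\text{with positive integers }\beta_1,\beta_n . \tag{20}
$$
Otherwise take an offending term with the least real value of $\beta_1+\beta_n$. In the linear part of (19) its leading coefficient is multiplied by $4A_j(B_j+(1-\nu)\kappa_j)$, which is nonzero in both cases. All other contributions with the same exponent are products of lower terms. These have constant coefficients and integer exponents, so they cannot cancel it. This proves the claim.

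Write the terms that are linear in $q_n$ in the brackets of $\phi_2,\dots,\phi_n$ as $\gamma_mq_1^mq_n$, with $\gamma_0=1$. Such a term can come only from the $\phi_j$ for which $\vartheta_j$ is parallel to $m\vartheta_1+\vartheta_n$. If there is no such $j$, then $\gamma_m=0$. Put
$$
\omega_m=m\kappa_1+\kappa_n,\qquad D_m=A_j(B_j+\kappa_j-\omega_m),
$$
so that $D_0=0$. Since $g_1=-2\kappa_1q_1/(1+q_1)$, the part of (19) that is linear in $q_n$ is
$$
(1+q_1)\sum_mD_m\omega_m\gamma_mq_1^m=\kappa_1q_1\sum_m(\Lambda-\omega_{m+1})\omega_m\gamma_mq_1^m .
$$
In particular,
$$
D_1\omega_1\gamma_1=\kappa_1\kappa_n(\Lambda-\omega_1),\qquad D_2\omega_2\gamma_2=\left[\kappa_1(\Lambda-\omega_2)-D_1\right]\omega_1\gamma_1 . \tag{21}
$$

The function $-u(-x,-y)$ satisfies (18) with the same forms $\vartheta_j$, so it gives the same values of $\gamma_1,\gamma_2$. For a hyperbolic cosine this reflection replaces $\gamma_m$ by $1/\gamma_m$. Hence a nonzero $\gamma_1$ or $\gamma_2$ that comes from a hyperbolic cosine equals $\pm1$.

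The number $\Lambda-\omega_1=\kappa_2+\dots+\kappa_{n-1}$ is nonzero in both cases. So $\gamma_1\ne0$, and some $\vartheta_p$ is parallel to $\vartheta_1+\vartheta_n$.

*Suppose that $\phi_p$ is a hyperbolic cosine.* Then $\vartheta_p=\vartheta_1+\vartheta_n$. If $\gamma_1=-1$, three polar lines meet where $q_1=q_n=-1$, contrary to Lemma 1. So $\gamma_1=1$, and (21) gives
$$
\frac1{A_p}+\frac1{B_p}=\frac1{\kappa_1}+\frac1{\kappa_n}. \tag{22}
$$
In case (b) we have $A_p\ge\kappa_1$ and $B_p\ge\kappa_n$, so (22) forces $n=3$.

In case (a) we use an argument familiar from rank two crystallographic arrangements [12]. Choose the signs so that $\vartheta_1$ is a longest form for some Euclidean norm on $V$. Apply (20) to the sequences $(\vartheta_1,\dots,\vartheta_n)$ and $(\vartheta_2,\dots,\vartheta_n,-\vartheta_1)$. This gives
$$
\vartheta_2=\beta_1\vartheta_1+\beta_n\vartheta_n,\qquad \vartheta_n=\beta'\vartheta_2-\beta''\vartheta_1,
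$$
with positive integer coefficients, whence $\beta_n=1$. The form $\beta_1\vartheta_1=\vartheta_2-\vartheta_n$ is shorter than $2\vartheta_1$, so $\beta_1=1$. Thus $p=2$ and $A_p=\kappa_1$. Now (22) gives $B_p=\kappa_n$, and again $n=3$.

In both cases $u$ has the profile (II).

*Suppose that $\phi_p$ is not a hyperbolic cosine.* We are then in case (b) with $A_p=B_p=A$, and all other $\phi_j$ are hyperbolic cosines. By (20), $\kappa_p=N\omega_1$ with a positive integer $N$. Reversing the numbering if necessary, assume that $\kappa_1\ge\kappa_n$. With $\eta=\kappa_p-\omega_1\ge0$ we have
$$
D_1=A(A+\eta),\qquad \Lambda-\omega_1=2A+\eta,\qquad \kappa_1(\Lambda-\omega_2)-D_1=-(A-\kappa_1)(A-\kappa_1+\eta).
$$
If $A>\kappa_1$, then (21) gives
$$
0<|D_2\omega_2\gamma_2|<\kappa_1\kappa_n(2A+\eta).
$$
So $\gamma_2$ comes from a hyperbolic cosine with index $1<j<p$. For this index $D_2=A_jB_j>\kappa_1(A+\eta)$, and $\omega_2\ge3\kappa_n$. It follows that $|\gamma_2|<2/3$, contradicting $\gamma_2=\pm1$.

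Hence $A=\kappa_1$, so $p=2$ and $B_p=\kappa_1$. By (20), any index $p<j<n$ would have $\kappa_j>\kappa_1$. Therefore $n=3$ and $\kappa_3=\kappa_1$.

On the line $\theta_1=i\pi/2$ we have $u_3=\kappa_1\coth\theta$, where $\theta=\theta_1+\theta_3$. Condition (16) becomes
$$
\phi_{2,\theta\theta}+\coth\theta\,\phi_{2,\theta}=C\phi_2 .
$$
Since $\phi_2$ grows like $e^{N\theta}$, we have $C=N(N+1)$. The only solution regular at $\theta=0$ is a multiple of $P_N(\cosh\theta)$. So $u$ has the Legendre profile of Section 4.

### Step 4. Dependence on time

We have shown that $c$ is independent of $y$ at all but countably many times. Hence every sheet has constant $l$, and only countably many values of $l$ occur. The numbers $2\kappa_j$ are differences of $x$-exponents of $\Phi$, so they take finitely many values. Consequently the type of the profile and the parameters $k_j,l_j,N$ are the same on an uncountable set $T$ of times.

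Near an accumulation point of $T$ that belongs to $T$, follow one sheet from each of the two directions $\theta_1,\theta_2$ in the notation of Section 4. These two lines determine the profile. By (5), their speeds for $t\in T$ are the constants $l_j^2+c_j$ computed in Section 4. By the identity theorem, $u$ has this profile with phases linear in $t$ at all times. Section 4 then gives the relations in (II) and (III), including $N=2$. We have proved our second result.

**Theorem 2.** *At $\mu=1/3$, every rational–exponential solution of (1) has the form (10) or (11), or equals $-3u$ with $u$ in one of the families (I), (II), (III). In the last two families $u=\Phi_x/\Phi$. All members of these families are solutions.*

Finally, let a solution from (I)–(III) be real and bounded on the real plane for real $t$. A line $x+ly=z$ with non-real $l$ has a real point, so $l_1$ and $l_2$ are real. In each of these two directions, the values of $z$ avoid the real axis and are symmetric under conjugation. This excludes rational fronts. It also forces the step $i\pi/k_j$ between consecutive values to be imaginary, and $\delta_j$ to be real modulo $i\pi$. So $k_1,k_2$ are real, and the last relations in (II) and (III) cannot hold. Together with Theorem 1 this gives the following.

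**Corollary.** *Let $\mu\ne0$. Equation (1) has a real bounded rational–exponential solution that is not plane if and only if $\mu=1/3$. These solutions are exactly the crossing kinks (2) with real parameters, $k_1k_2\ne0$ and $l_1\ne l_2$.*

## 6. Conclusion

We have strengthened the negative Painlevé test for equation (1) to a global classification. For $\mu\ne0,1/3$, every meromorphic solution is plane or linear in $x$. At $\mu=1/3$ the polar lines can cross, and we have found all rational–exponential solutions in which they do. They form the families (I)–(III). The only real bounded waves among them are pairs of crossing kinks, whose amplitudes and directions are arbitrary.

The results have the following limits. The value $\mu=0$ is not treated. Plane solutions are reduced to the one-dimensional equation (10) but are not enumerated. At $\mu=1/3$, meromorphic solutions with crossing poles are not classified outside the rational–exponential class, and (15) shows that such solutions exist. We make no claim about stability.
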